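\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\title{Vertex correlations of the massless sine-Gordon model\\
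at the free fermion point for all complex charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the correlation functions of the vertex operators
$e^{i\sqrt{4\pi}\alpha\varphi}$ under the infinite-volume massless sine-Gordon
measure at $\beta=4\pi$, for any number of insertions and all complex charges.
In the strip $|\re\alpha|<1$ they equal a product of Barnes $G$-factors times
an explicit Fredholm determinant. Bauerschmidt, Mason and Webb had identified
them, up to a constant, for neutral real charges in $(-\frac12,\frac12)$.
In particular, at $\beta=4\pi$ the Lukyanov--Zamolodchikov formula holds in the
whole strip for which it was conjectured.

Outside the strip the integer part of each charge is screened. We find the
resulting exponents and constants, which show that the strip is optimal.

The proofs take place directly in infinite volume. They combine a determinant
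formula for the characteristic functional with an exact factorization over the
insertion points, valid before the mollifier is removed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

The massless sine-Gordon model is the Euclidean field theory on the plane with
formal density
\[
\exp\Big[-\frac12\int|\nabla\varphi|^2\,dx
+2z\int{:}\cos(\sqrt\beta\varphi){:}\,dx\Big].
\]
It describes a Coulomb gas, into which the vertex operator
$e^{i\sqrt{4\pi}\alpha\varphi(x)}$ inserts a test charge. The model is believed
to be integrable, and physicists have proposed exact formulas for the
correlations of these operators.

At the free fermion point $\beta=4\pi$, Bauerschmidt and Webb \cite{BW}
constructed the infinite-volume measure for every real $z\ne0$. They proved its
correspondence with free Dirac fermions of mass $\mu=4\pi e^{-\gamma/2}|z|$,
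where $\gamma$ is Euler's constant. That correspondence covers
$\nabla\varphi$ and the charges $\alpha=\pm1$. For other charges, Lukyanov and
Zamolodchikov \cite{LZ} predicted that the one-point function is
\begin{equation}\label{e:LZ}
\cL(\alpha)=\frac{(\mu/2)^{\alpha^2}}{G(1+\alpha)G(1-\alpha)}
=\Big(\frac\mu2\Big)^{\alpha^2}\exp\int_0^\infty
\Big[\frac{\sinh^2\alpha t}{\sinh^2t}-\alpha^2e^{-2t}\Big]\frac{dt}t,
\qquad |\re\alpha|<1.
\end{equation}
Here $G$ is the Barnes function. The first expression defines $\cL$ as a
meromorphic function on $\C$.

The closest earlier work is that of Bauerschmidt, Mason and Webb \cite{BMW}.
They constructed the vertex operators as random distributions $M_\alpha$ for
$\alpha\in(-1,1)$. Their main theorem assumes that $\alpha_j\in(-\frac12,\frac12)$
and $\sum_j\alpha_j=0$. It states that, away from coinciding points, the joint
moments of the $M_{\alpha_j}$ are proportional to the tau function of
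Sato--Miwa--Jimbo \cite{SMJ} and Palmer \cite{Palmer}. With the asymptotics of
Basor--Tracy \cite{BT}, this gave \eqref{e:LZ} for $\alpha\in(-\frac12,\frac12)$.
Larger and complex charges were left open, see
\cite[Remarks~1.2 and~1.10]{BMW}.

Two later papers bear on this question. Park, Virtanen and Webb \cite{PVW}
treated $\alpha=\pm\frac12$ for the model with Dirichlet boundary conditions, by
identifying the correlations with those of the double Ising model. Gubinelli and
Paulovics \cite{GP} constructed vertex operators throughout the
Lukyanov--Zamolodchikov strip, for $\beta<6\pi$ and a positive bare mass. Their
results concern existence and smoothness, and they record the optimality of the
strip as a conjecture.

We compute the correlations of the massless model at $\beta=4\pi$ with no
restriction on the charges.

\subsection{Tau functions and main results}

Write $\avg{\cdot}$ for the expectation of the measure of \cite{BW,BMW}, and
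identify $\R^2$ with $\C$. Fix a smooth radial function $\eta\ge0$ with integral
$1$ and support in the unit disk. Let
\[
\eta_\epsilon=\epsilon^{-2}\eta(\cdot/\epsilon),\qquad
\varphi_\epsilon=\eta_\epsilon*\varphi,\qquad
\sigma=\eta*\log|\cdot|,\qquad r_\eta=\exp\int\eta\sigma .
\]
We regard $\sigma$ as a function of the radius. For $\alpha\in\C^n$ and distinct
$x_1,\dots,x_n\in\C$ we study
\[
Z_\epsilon(\alpha;x)=\Big\langle\prod_{j=1}^n
e^{i\sqrt{4\pi}\alpha_j\varphi_\epsilon(x_j)}\Big\rangle .
\]
For $n=1$ we write $Z_\epsilon(\alpha)$. We normalize a vertex operator by the
factor $(r_\eta\epsilon)^{-\alpha^2}$. This is the conformal normalization: under
the massless free field it gives the two-point function $|x-y|^{-2\alpha^2}$.
As in \cite{BMW}, for $\alpha\in(-1,1)$ the imaginary multiplicative chaos
$M_\alpha$ is the limit in probability of
$M_\alpha^\epsilon=\epsilon^{-\alpha^2}e^{i\sqrt{4\pi}\alpha\varphi_\epsilon}$.

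Call $x$ \emph{admissible} if the $x_j$ are nonzero and the directions
$d_j=x_j/|x_j|$ are distinct. Any configuration of distinct points has an
admissible translate. For $j\ne k$, equip the ray
$\Sigma_{jk}=(d_j-d_k)(0,\infty)$ with the positive measure $d\lambda/\lambda$,
and let $\cH=\bigoplus_{j\ne k}L^2(\Sigma_{jk})$. Set
\[
e_\lambda(u)=\exp\Big[-\frac\mu2\Big(\frac u\lambda+\bar u\lambda\Big)\Big],
\qquad
F_\alpha(w)=\frac{\sin\pi\alpha}\pi\,\frac{w^\alpha}{1+w}.
\]
Given functions $F^{(1)},\dots,F^{(n)}$ on $\C\setminus(-\infty,0]$, define an
operator $\cK=\cK[F^{(1)},\dots,F^{(n)}]$ on $\cH$ by
\begin{equation}\label{e:K}
(\cK g)_{lj}(\lambda)=\sum_{k\ne j}\int_{\Sigma_{jk}}
e_{-\lambda}(x_j)\,F^{(j)}(-\lambda/\kappa)\,e_\kappa(x_j)\,
g_{jk}(\kappa)\,\frac{d\kappa}\kappa,\qquad\lambda\in\Sigma_{lj}.
\end{equation}
Both $-\lambda/d_j$ and $\kappa/d_j$ have positive real part. Hence
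$-\lambda/\kappa$ avoids the cut, and both exponentials decay at both ends of
their rays. Finally, let
\begin{equation}\label{e:tau}
\tau_\alpha(x)=\det\big(1+\cK[F_{\alpha_1},\dots,F_{\alpha_n}]\big),\qquad
\cG_\alpha(x)=\tau_\alpha(x)\prod_{j=1}^n\cL(\alpha_j),
\end{equation}
with $\tau_\alpha=1$ if $n=1$. The operator is trace class and $\tau_\alpha$ is
entire in $\alpha$, see Lemma~\ref{lem:trace}. For general distinct points we
evaluate \eqref{e:tau} at an admissible translate. It is part of the next
theorem that the choice of translate does not matter.

\begin{theorem}\label{thm:main}
Let $n\ge1$.

\smallskip\noindent(i) Locally uniformly in distinct $x_1,\dots,x_n$ and in
$\alpha\in\C^n$ with $|\re\alpha_j|<1$,
\begin{equation}\label{e:main}
\lim_{\epsilon\to0}\,(r_\eta\epsilon)^{-\sum_j\alpha_j^2}Z_\epsilon(\alpha;x)
=\cG_\alpha(x).
\end{equation}

\noindent(ii) If $\alpha\in(-1,1)^n$, then $\cG_\alpha$ is nonnegative and
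locally integrable on $\C^n$, and for all $f_1,\dots,f_n\in C_c^\infty(\C)$,
\begin{equation}\label{e:moments}
\Big\langle\prod_{j=1}^nM_{\alpha_j}(f_j)\Big\rangle
=r_\eta^{\sum_j\alpha_j^2}\int_{\C^n}f_1(x_1)\cdots f_n(x_n)\,\cG_\alpha(x)\,dx.
\end{equation}
\end{theorem}

\begin{remark}
Item (ii) strengthens \cite[Theorem~1.1]{BMW} in four respects. It covers every
charge for which $M_\alpha$ is constructed there, it does not assume neutrality,
it allows overlapping supports, and it gives the constant. Comparing the two
theorems shows that $\tau_\alpha$ is a constant multiple of Palmer's tau function
for neutral $\alpha\in(-\frac12,\frac12)^n$. Thus \eqref{e:tau} is an entire
continuation of that function. We do not use this comparison in the proofs.
\end{remark}

A charge with $|\re\alpha|>1$ attracts unit charges from the gas. Binding $|k|$
of them at scale $\epsilon$ leaves the charge $\alpha-k$, and the associated
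exponent is
\[
\Delta_k(\alpha)=|k|+(\alpha-k)^2 .
\]
Suppose first that $\alpha$ is not a nonzero integer. Let $\cN(\alpha)$ be the
set of $k\in\Z$ that minimize $\re\Delta_k(\alpha)$. It equals $\{\pm(N-1),\pm N\}$
if $\re\alpha=\pm N$ for an integer $N\ge1$. Otherwise its only element is
$\re\alpha$ rounded toward zero. For $k\ge0$ put
\begin{equation}\label{e:ck}
\begin{gathered}
c_k^\epsilon(\alpha)=c_{-k}^\epsilon(-\alpha)
=r_\eta^{\alpha^2}\Big(\frac\mu2\Big)^k\epsilon^{\Delta_k(\alpha)}
\prod_{\ell=0}^{k-1}h_\ell(\alpha),\\
h_\ell(\alpha)=2\int_0^1s^{2\ell+1}e^{-2\alpha\sigma(s)}ds+\frac1{\alpha-\ell-1}.
\end{gathered}
\end{equation}
If $\alpha=\pm N$ is a nonzero integer, put instead $\cN(\alpha)=\{\alpha\}$ and
$c_\alpha^\epsilon(\alpha)=\mu\log(1/\epsilon)\,c_{N-1}^\epsilon(N)$.

\begin{theorem}\label{thm:screen}
Let $\alpha\in\C^n$ be arbitrary and let $x_1,\dots,x_n$ be distinct. Then, as
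$\epsilon\to0$,
\begin{equation}\label{e:screen}
Z_\epsilon(\alpha;x)=\sum_{k\in\cN(\alpha_1)\times\dots\times\cN(\alpha_n)}
\cG_{\alpha-k}(x)\prod_{j=1}^nc_{k_j}^\epsilon(\alpha_j)
+o\big(\epsilon^{\Delta}|\log\epsilon|^{n_0}\big),
\end{equation}
where $\Delta=\sum_j\min_{k\in\Z}\re\Delta_k(\alpha_j)$, and $n_0$ is the number
of $j$ with $\alpha_j\in\Z\setminus\{0\}$.
\end{theorem}

\begin{remark}
For $\re\alpha>k$, expanding the Vandermonde determinant gives
\[
\Big(\frac\mu2\Big)^k\prod_{\ell=0}^{k-1}h_\ell(\alpha)
=\frac1{k!}\Big(\frac\mu{2\pi}\Big)^k\int_{\C^k}
\prod_{i<j}|u_i-u_j|^2\prod_ie^{-2\alpha\sigma(|u_i|)}\,du .
\]
This is the partition function of $k$ unit charges bound to the smeared test
charge. The sum over minimizers in \eqref{e:screen} has the same form as the
generalized Fisher--Hartwig asymptotics of Toeplitz determinants \cite{DIK}.
\end{remark}

\subsection{Applications of Theorems~\ref{thm:main} and~\ref{thm:screen}}

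\subsubsection{The Lukyanov--Zamolodchikov formula and its range}

\begin{corollary}
If $|\re\alpha|<1$, then $(r_\eta\epsilon)^{-\alpha^2}Z_\epsilon(\alpha)$
converges to \eqref{e:LZ} as $\epsilon\to0$. If $\alpha$ is real and
$|\alpha|\ge1$, it tends to $+\infty$. Among complex $\alpha$ with
$|\re\alpha|\ge1$, it has a finite limit for at most countably many.
\end{corollary}

\begin{proof}
The first claim is \eqref{e:main} with $n=1$. For the others use
\eqref{e:screen}. The function $\cL$ has no zeros. The factors $h_\ell$ that
occur are positive for real $\alpha$, and they have countably many zeros in
all. If $|\re\alpha|>1$, then $\Delta<\re(\alpha^2)$. If $\alpha=\pm1$, there is
a logarithm. For the remaining $\alpha$ with $\re\alpha=\pm1$, the term $k=\pm1$
oscillates like $\epsilon^{2\mp2\alpha}$.
\end{proof}

\subsubsection{The two-point function}

The next formula is the determinant representation studied by Bernard and LeClair
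\cite{BL}. For $\alpha_1=-\alpha_2\in(-\frac12,\frac12)$ it recovers
\cite[Corollaries~1.5 and~1.8]{BMW}.

\begin{corollary}
Let $|\re\alpha_1|,|\re\alpha_2|<1$ and $r=|x_1-x_2|>0$. The limit \eqref{e:main}
equals $\cL(\alpha_1)\cL(\alpha_2)\det(1-A_{\alpha_1}A_{\alpha_2})$, where
$A_\alpha$ acts on $L^2((0,\infty),dt/t)$ with kernel
\[
A_\alpha(s,t)=F_\alpha(s/t)\,e^{-\frac{\mu r}4(s+s^{-1}+t+t^{-1})}.
\]
\end{corollary}

\begin{proof}
Take $x_2=-x_1=r/2$. The two rays are the real half-lines, and $\cK$ is
off-diagonal with entries $A_{\alpha_1}$ and $A_{\alpha_2}$.
\end{proof}

\subsection{Input on the sine-Gordon measure}

For complex $f\in C_c^\infty(\C)$ let $\cZ(f)=\avg{e^{i\sqrt{4\pi}\varphi(f)}}$.
The following known results are all that we use about the measure.

\smallskip\noindent\textbf{(SG1)} \cite[Theorem~1.12 and its proof]{BMW}.
The measure is invariant under Euclidean motions and under
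$\varphi\mapsto-\varphi$. Each $\varphi(f)$ has exponential moments of all
orders, and $\cZ(f)\ge0$ for real $f$.

\smallskip\noindent\textbf{(SG2)} \cite[Theorem~1.3]{BW}. The covariance of
$\varphi$ is $C(u-u')$, where
\begin{equation}\label{e:cov}
C(u)=\frac1{2\pi}\int_0^1K_0\Big(\frac{\mu|u|}{\sqrt{v(1-v)}}\Big)dv .
\end{equation}
It is stated there through its Fourier transform, which is
\[
\int_0^1\frac{dv}{|p|^2+\mu^2/(v(1-v))}
=\frac1{|p|^2}-\frac{4\mu^2\operatorname{arsinh}(|p|/2\mu)}
{|p|^3\sqrt{4\mu^2+|p|^2}}.
\]

\noindent\textbf{(SG3)} \cite[Proposition~2.1]{BMW}, a consequence of
\cite[Theorem~1.1]{BW}. For even $m\ge4$, the $m$-th cumulant of
$i\sqrt{4\pi}\varphi(f)$ is the absolutely convergent integral
\begin{equation}\label{e:cumulant}
-\frac{(m-1)!}{\pi^m}\int_{\C^m}\prod_{i=1}^m
\frac{\hat f(q_{i+1}-q_i)}{q_{i+1}-q_i}\,\frac{q_i\,dq_i}{|q_i|^2+\mu^2},
\qquad q_{m+1}=q_1.
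\end{equation}

\noindent\textbf{(SG4)} \cite[Theorem~1.13, Proposition~4.4, Appendix~B.2]{BMW},
building on \cite{JSW}. Let $\alpha$ be real and $\alpha^2<s<1$. Then
$M_\alpha^\epsilon\to M_\alpha$ in probability in $C^{-s}_{\rm loc}$. The field
can be realized as $X+\tilde\varphi$, where $X$ is a log-correlated Gaussian
field and $\tilde\varphi$ is real. For $r<1$, the local $C^r$ norms of
$\tilde\varphi$ have all moments. The local $C^{-s}$ norms of
$\epsilon^{-\alpha^2}e^{i\sqrt{4\pi}\alpha\,\eta_\epsilon*X}$ have all moments,
uniformly in $\epsilon\le1$.

\smallskip
Only Theorem~\ref{thm:main}(ii) uses (SG4).

\subsection{Further references}

\paragraph{Tau functions}
Determinantal expansions of the type \eqref{e:tau} go back to
\cite{SMJ,Palmer}, and we claim no novelty for the form of the kernel. What is
new is its derivation from the sine-Gordon measure for all charges, together
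with the prefactors.

\paragraph{Fermion determinants}
The determinant of Section~\ref{sec:det} is a standard object of two-dimensional
QED. In the physics literature, Fry \cite{Fry} studied it for radial fields by
partial waves and related its small-mass behavior to the zero modes of
Aharonov--Casher \cite{AC}. His exponent agrees with ours at integer flux. For
real $\alpha>\ell+1$, our $h_\ell(\alpha)$ is, up to a factor $\pi$, the squared
norm of such a zero mode. Belitsky \cite{Bel} computes expectations of twist
fields from Aharonov--Bohm spectra.

\paragraph{Scattering theory}
We borrow three classical ideas. The first is the equality of a radial Fredholm
determinant with a Jost function \cite{JP}, proved by splitting off a Volterra
operator as in \cite{GM}. The second is the summation of partial waves due to
Aharonov and Bohm \cite{AB}. The third is the factorization of a determinant over
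disjoint scatterers, familiar from the Casimir effect \cite{KK}. We prove the
versions that we need.

\subsection{Outline}

The method of \cite{BMW} is analytic continuation in $z$ in finite volume, with
point-like twists. We stay in infinite volume and keep $\epsilon>0$. Then
$Z_\epsilon$ is entire in $\alpha$, so an exact formula needs to be proved only
for small charges.

In Section~\ref{sec:det} we write $\cZ(f)$ as the determinant of a Dirac operator
in a magnetic field proportional to $f$. In Section~\ref{sec:one} we evaluate it
for one radial flux tube, and the Barnes function appears as a product over
angular momenta. In Section~\ref{sec:many} we treat several tubes, using a gauge
supported on diverging rays. In Section~\ref{sec:proofs} we let $\epsilon\to0$.

The argument is specific to $\beta=4\pi$. For nonreal $\alpha$ it concerns
correlation functions and does not construct a random distribution.

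\subsection{Notation}

By (SG1)--(SG3), $Z_\epsilon(\alpha;x)$ depends on $\mu,\epsilon,x$ only through
$\mu\epsilon$ and $\mu x$. Both theorems are consistent with this scaling, so
\emph{from now on $\mu=2$}.

Powers take their principal values, and $\hat f(p)=\int f(u)e^{-ip\cdot u}du$.
We use standard formulas for $\Gamma$, $G$ and the modified Bessel functions
$I_\nu,K_\nu$ from \cite[Chapters~5 and~10]{DLMF}.

For the Schatten classes $\Sch_p$ we refer to \cite{Simon}. If $h,k\in L^p$ with
$2\le p<\infty$, then $h(u)k(-i\nabla)\in\Sch_p$, with norm at most
$\|h\|_p\|k\|_p$ \cite[Theorem~4.1]{Simon}. The regularized determinant
$\det_3(1+B)$ is continuous in $B\in\Sch_3$ and multiplicative over direct sums.
The function $\det_3(1+tB)$ is entire in $t$, and for small $t$,
\begin{equation}\label{e:det3}
\log{\det}_3(1+tB)=\sum_{m\ge3}\frac{(-1)^{m+1}}m\,t^m\tr B^m .
\end{equation}
If $W$ is trace class and $\|A\|+\|W\|<1$, then differentiation along
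$(tA,tW)$ gives
\begin{equation}\label{e:pert}
\log\det\big(1+(1+A)^{-1}W\big)
=\sum_{m\ge1}\frac{(-1)^{m+1}}m\tr\big((A+W)^m-A^m\big).
\end{equation}

If $J$ is meromorphic, and finite and nonzero at $0$, we write $[J]=Je^{-T}$,
where $T$ is the second-order Taylor polynomial of $\log J$ at $0$. This
operation is multiplicative and removes factors $e^{c+c'\alpha}$. On entire
functions that are nonzero at $0$, it respects locally uniform limits.

\section{The characteristic functional as a determinant}\label{sec:det}

In this section we sum the cumulants \eqref{e:cumulant} and prove gauge
invariance of the result. On $L^2(\C;\C^2)$ consider
\[
D=\begin{pmatrix}1&\bar\partial\\ \partial&1\end{pmatrix},\qquad
S=D^{-1}=\begin{pmatrix}1&-\bar\partial\\-\partial&1\end{pmatrix}
(1-\partial\bar\partial)^{-1},\qquad
V=\begin{pmatrix}0&b\\a&0\end{pmatrix}.
\]
We call $V$ a gauge potential and $\pi^{-1}(\bar\partial a-\partial b)$ its
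\emph{flux density}. The symbol of $S$ lies in $L^3$, so $VS$ and $SV$ are in
$\Sch_3$ whenever $a,b\in L^3\cap L^\infty$. For $f\in C_c^\infty(\C)$ let
\[
a_f(u)=\int\frac{f(u')}{u-u'}\,du',\qquad B_f=a_fS_{12}.
\]
Then $\bar\partial a_f=\pi f$ and $a_f=O((1+|u|)^{-1})$. In particular,
$B_f\in\Sch_3$.

\begin{proposition}\label{prop:det}
(i) For every complex $f\in C_c^\infty(\C)$,
\begin{equation}\label{e:det}
\cZ(f)=e^{-2\pi\avg{\varphi(f)^2}}\,{\det}_3(1+B_f).
\end{equation}
(ii) If $a,b\in C_c^\infty(\C)$ and $V$ has flux density $f$, then
$\tr(VS)^m=\tr B_f^m$ for all $m\ge3$.
\end{proposition}

\begin{proof}
If $(a,b)=(a_f,0)$, then $VS$ is block triangular and $\tr(VS)^m=\tr B_f^m$.
Conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ maps
the transpose of $D$ to $D$ and the transpose of $V$ to $-V$. Hence
$\tr(VS)^m=0$ for odd $m\ge3$ and all $a,b\in L^3\cap L^\infty$ (Furry's
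theorem). The odd cumulants vanish by (SG1). It remains to consider even $m\ge4$.

(i) In Fourier variables $B_f$ has the kernel
\[
-\frac1\pi\,\frac{\hat f(p-q)}{p-q}\,\frac q{|q|^2+4}.
\]
Writing $B_f^m$ as a product of two Hilbert--Schmidt operators, we see that
\eqref{e:cumulant} equals $-(m-1)!\tr B_f^m$. By \eqref{e:det3}, this proves
\eqref{e:det} for $tf$ with $t$ small. Both sides are entire in $t$.

(ii) Let $\chi=\pi^{-1}a_b$. It is smooth and bounded, with $\bar\partial\chi=b$
and $\partial\chi=O((1+|u|)^{-2})$. Put $V_t=V-t[D,\chi]$. Then $V_1$ has the
entries $a-\partial\chi$ and $0$, and $a-\partial\chi=a_f$ by Liouville's
theorem. Since $S[D,\chi]S=\chi S-S\chi$,
\[
\frac d{dt}\tr(V_tS)^m
=-m\tr\big(\chi(SV_t)^{m-1}\big)+m\tr\big(\chi(V_tS)^{m-1}\big).
\]
Both operators on the right are trace class because $m-1\ge3$. Their traces agree
by cyclicity, since $\chi$ commutes with $V_t$.
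\end{proof}

\section{One insertion and Jost functions}\label{sec:one}

In this section we compute $Z_\epsilon(\alpha)$ in terms of a radial differential
equation, which we introduce first. Let
$\vartheta(s)=s\sigma'(s)=\int_{|u|<s}\eta$. Then $0\le\vartheta\le1$, and for
$s\ge1$ we have $\vartheta(s)=1$ and $\sigma(s)=\log s$. Consider
\begin{equation}\label{e:radial}
P'=\frac{\ell+\alpha\vartheta(r/\epsilon)}rP+2Q,\qquad
Q'=-\frac{\ell+1+\alpha\vartheta(r/\epsilon)}rQ+2P .
\end{equation}
This system is invariant under $(\ell,\alpha,P,Q)\mapsto(-\ell-1,-\alpha,Q,P)$.
We therefore take an integer $\ell\ge0$, and we write $\nu=\ell+\alpha$.

The solution that is regular at $r=0$ is
\[
(P_\ell^\alpha,Q_\ell^\alpha)(\epsilon s)
=\epsilon^\nu s^\ell e^{\alpha\sigma(s)}\big(p(s),\epsilon q(s)\big),
\]
where, with $\omega(s)=s^{2\ell+1}e^{2\alpha\sigma(s)}$,
\begin{equation}\label{e:volterra}
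p(s)=1+2\epsilon^2\int_0^sq(t)\,dt,\qquad
q(s)=2\int_0^s\frac{\omega(t)}{\omega(s)}p(t)\,dt .
\end{equation}
The kernel is bounded for bounded $s$ and $\alpha$. Iteration therefore gives a
unique solution, which is entire in $\alpha$. If $\re\nu\ge-\frac12$, then
$|\omega|$ is nondecreasing, and iteration gives
\begin{equation}\label{e:pq}
|p(s)-1|\le\cosh(2\epsilon s)-1,\qquad|q(s)|\le2s\cosh(2\epsilon s).
\end{equation}
For $r\ge\epsilon$ the system is solved by Bessel functions, so that
\begin{equation}\label{e:outside}
(P_\ell^\alpha,Q_\ell^\alpha)(r)
=J_\ell(\alpha)\,(I_\nu,I_{\nu+1})(2r)+L_\ell(\alpha)\,(K_\nu,-K_{\nu+1})(2r).
\end{equation}
The Wronskian relation $(I_\nu K_{\nu+1}+I_{\nu+1}K_\nu)(2r)=1/(2r)$ yields
\begin{equation}\label{e:JL}
\begin{aligned}
J_\ell(\alpha)&=2\epsilon^{\nu+1}
\big(p(1)K_{\nu+1}(2\epsilon)+\epsilon q(1)K_\nu(2\epsilon)\big),\\
L_\ell(\alpha)&=2\epsilon^{\nu+1}
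\big(p(1)I_{\nu+1}(2\epsilon)-\epsilon q(1)I_\nu(2\epsilon)\big).
\end{aligned}
\end{equation}
Both functions are entire. The Jost function $J_\ell$ is positive on $\R$, and
$J_\ell(0)=\ell!$. We set $t_\ell=L_\ell/J_\ell$.

\begin{proposition}\label{prop:one}
For all $\epsilon>0$ and $\alpha\in\C$,
\begin{equation}\label{e:product}
Z_\epsilon(\alpha)=e^{-2\pi\alpha^2\avg{\varphi_\epsilon(0)^2}}
\prod_{\ell\ge0}[J_\ell](\alpha)\,[J_\ell](-\alpha).
\end{equation}
For each integer $N\ge0$, as $\epsilon\to0$, locally uniformly in
$-1<\re\alpha<N+1$,
\begin{equation}\label{e:oneasym}
\frac{Z_\epsilon(\pm\alpha)}{\prod_{\ell<N}J_\ell(-\alpha)}
=(1+o(1))\frac{(r_\eta\epsilon)^{\alpha^2}}{G(1+\alpha)G(1+N-\alpha)}.
\end{equation}
The left-hand side is entire by \eqref{e:product}.
\end{proposition}

\subsection{Asymptotics of the Jost functions}

\begin{lemma}\label{lem:fixed}
Fix $\ell\ge0$, and let $\mathbf e=(1,0)$ and
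$\mathbf v_\nu=(1,\frac2\pi\sin\pi\nu)$. As $\epsilon\to0$,
\[
(J_\ell,L_\ell)(\alpha)=\begin{cases}
\Gamma(\nu+1)\mathbf e+o(1),&\re\nu>-1,\\
\Gamma(\nu+1)\mathbf e
+\epsilon^{2\nu+2}\Gamma(-\nu)h_\ell(-\alpha)\mathbf v_\nu+o(1),
&\re\nu=-1,\ \nu\ne-1,\\
2\log(1/\epsilon)\,\mathbf e+O(1),&\nu=-1,\\
\epsilon^{2\nu+2}\big(\Gamma(-\nu)h_\ell(-\alpha)\mathbf v_\nu+o(1)\big),
&\re\nu<-1.
\end{cases}
\]
The first case is locally uniform in $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{e:volterra}, $p(1)\to1$ and $q(1)\to q_0=2\int_0^1\omega$, locally
uniformly in $\alpha$. Note that $h_\ell(-\alpha)=q_0-1/(\nu+1)$. Since
$\epsilon^{-\nu}I_\nu(2\epsilon)\to1/\Gamma(\nu+1)$ locally uniformly on $\C$,
\[
\epsilon^{-2\nu-2}L_\ell\to\frac2{\Gamma(\nu+2)}-\frac{2q_0}{\Gamma(\nu+1)}.
\]
In the second and fourth cases this limit is
$\frac2\pi\sin(\pi\nu)\Gamma(-\nu)h_\ell(-\alpha)$ by the reflection formula.
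This proves all claims about $L_\ell$.

For $J_\ell$ we use $K_\nu=K_{-\nu}$ and
\begin{equation}\label{e:Kint}
2\epsilon^\nu K_\nu(2\epsilon)=\int_0^\infty t^{\nu-1}e^{-t-\epsilon^2/t}dt .
\end{equation}
The integral tends to $\Gamma(\nu)$ locally uniformly in $\re\nu>0$. It also
shows that $|K_\nu|\le K_{\re\nu}$, and hence
$K_\nu(2\epsilon)=O(\epsilon^{-\max(|\re\nu|,1/2)})$. The first case now follows
from \eqref{e:JL}. In the fourth case we get
\[
\epsilon^{-2\nu-2}J_\ell\to\Gamma(-\nu-1)+q_0\Gamma(-\nu)
=\Gamma(-\nu)h_\ell(-\alpha).
\]
In the second case, use in addition that
$2K_\zeta(2\epsilon)=\Gamma(\zeta)\epsilon^{-\zeta}+\Gamma(-\zeta)\epsilon^\zeta+o(1)$
for imaginary $\zeta=\nu+1\ne0$. In the third, use
$K_0(2\epsilon)=\log(1/\epsilon)+O(1)$.
\end{proof}

\begin{lemma}\label{lem:large}
There are $C,\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, $\ell\ge4$ and
$|\alpha|\le\sqrt\ell$,
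\[
\Big|\frac{J_\ell(\alpha)}{\Gamma(\nu+1)}-1\Big|\le C\epsilon^2\le\frac12,
\qquad
|t_\ell(\alpha)|\le\frac{C\epsilon^\ell}{|\Gamma(\nu+1)|^2}.
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_1+i\nu_2$. Then $\nu_1\ge\ell/2\ge2$ and $\nu_2^2\le\ell$, so
\[
\frac{\Gamma(\nu_1)^2}{|\Gamma(\nu)|^2}
=\prod_{k\ge0}\Big(1+\frac{\nu_2^2}{(\nu_1+k)^2}\Big)
\le e^{\nu_2^2/(\nu_1-1)}\le e^4 .
\]
By \eqref{e:Kint},
\[
|2\epsilon^{\nu+1}K_{\nu+1}(2\epsilon)-\Gamma(\nu+1)|\le\epsilon^2\Gamma(\nu_1),
\qquad|2\epsilon^\nu K_\nu(2\epsilon)|\le\Gamma(\nu_1).
\]
Together with \eqref{e:pq} and \eqref{e:JL}, this gives the first bound. The
power series of $I_\nu$ gives
$|I_\nu(2\epsilon)|\le e^{\epsilon^2}\epsilon^{\nu_1}/|\Gamma(\nu+1)|$. Hence
$|L_\ell|\le C\epsilon^{2\nu_1+2}/|\Gamma(\nu+1)|$, and the second bound follows.
\end{proof}

\subsection{Partial waves -- proof of Proposition~\ref{prop:one}}

\begin{proof}[Proof of \eqref{e:product}]
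For $f=\eta_\epsilon$ we have $a_f(u)=\vartheta(|u|/\epsilon)/u$. Thus $B_f$
preserves each angular momentum $\ell\in\Z$. Its restriction acts on
$L^2(r\,dr)$ as $B_\ell=\mathsf aS_\ell$, where
$\mathsf a(r)=\vartheta(r/\epsilon)/r$ and
\[
S_\ell(r,r')=4K_{\ell+1}(2r)I_\ell(2r')\1_{r'<r}
-4I_{\ell+1}(2r)K_\ell(2r')\1_{r'>r}.
\]
This follows by applying $-\bar\partial$ to the radial kernel
$4I_\ell(2\min(r,r'))K_\ell(2\max(r,r'))$ of $(1-\partial\bar\partial)^{-1}$.
Since $S_{-\ell-1}$ is minus the transpose of $S_\ell$, we have
$\det_3(1+\alpha B_{-\ell-1})=\det_3(1-\alpha B_\ell)$. By \eqref{e:det} it
therefore suffices to show
\begin{equation}\label{e:JP}
{\det}_3(1+\alpha B_\ell)=[J_\ell](\alpha),\qquad\ell\ge0.
\end{equation}

Replace $\vartheta(r/\epsilon)$ by $0$ for $r\le\delta$, where $\delta<\epsilon$,
and redefine $\sigma(s)=\int_1^s\vartheta(t)\,dt/t$ accordingly. As $\delta\to0$,
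the modified $B_\ell$ converges in $\Sch_3$. The modified $\sigma$ converges
uniformly, so $J_\ell$ converges locally uniformly by \eqref{e:volterra}. We may
thus assume that $\mathsf a=0$ on $(0,\delta]$.

As $R\to\infty$, we have $\1_{r<R}B_\ell\to B_\ell$ in $\Sch_3$. The former has
the same determinant as its compression to $[\delta,R]$. That compression is
$H-e\otimes k$, where $e(r)=\mathsf a(r)I_{\ell+1}(2r)$, $k(r)=4K_\ell(2r)$ and
\[
H(r,r')=4\mathsf a(r)
\big(K_{\ell+1}(2r)I_\ell(2r')+I_{\ell+1}(2r)K_\ell(2r')\big)\1_{r'<r}.
\]
This is a bounded Volterra kernel, so $\tr H^m=0$ for $m\ge2$. By \eqref{e:det3}
and \eqref{e:pert},
\[
{\det}_3(1+\alpha\1_{r<R}B_\ell)=[J^R](\alpha),\qquad
J^R(\alpha)=1-\alpha\int_\delta^Rk\,(1+\alpha H)^{-1}e\;r\,dr .
\]

To evaluate $J^R$, let
$y=(y_1,y_2)=(\ell!)^{-1}\epsilon^{-\alpha}e^{-\alpha\sigma(r/\epsilon)}
(P_\ell^\alpha,Q_\ell^\alpha)$. It solves \eqref{e:radial} with $\alpha=0$ and the
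source term $(0,-2\alpha\mathsf ay_2)$. Write
\[
y=c_1(r)(I_\ell,I_{\ell+1})(2r)+c_2(r)(K_\ell,-K_{\ell+1})(2r).
\]
Then $c_1(\delta)=1$ and $c_2(\delta)=0$, and variation of constants gives
\[
c_1'=-4\alpha rK_\ell(2r)\,\mathsf ay_2,\qquad
c_2'=4\alpha rI_\ell(2r)\,\mathsf ay_2 .
\]
Integrating, we find $(1+\alpha H)(\mathsf ay_2)=e$ and $c_1(R)=J^R(\alpha)$.
Hence, for $R>\epsilon$,
\[
\ell!\,R^\alpha J^R(\alpha)
=2R\big(P_\ell^\alpha(R)K_{\ell+1}(2R)+Q_\ell^\alpha(R)K_\ell(2R)\big).
\]
By \eqref{e:outside}, the right-hand side tends to $J_\ell(\alpha)$ locally
uniformly as $R\to\infty$. Indeed, $4RI_\nu(2R)K_{\nu'}(2R)\to1$ and
$RK_\nu(2R)K_{\nu'}(2R)\to0$ for bounded $\nu,\nu'$. This proves \eqref{e:JP}.
\end{proof}

\begin{proof}[Proof of \eqref{e:oneasym}]
We have $K_0(2r)=-\log r-\gamma+o(1)$ as $r\to0$, and
$\int_0^1\log(v(1-v))\,dv=-2$. By \eqref{e:cov} and dominated convergence,
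\[
2\pi\avg{\varphi_\epsilon(0)^2}=-\log(r_\eta\epsilon)-(1+\gamma)+o(1).
\]
Let $\Gamma_\ell=\Gamma(\ell+1+\cdot)$ and $Y_\ell=J_\ell/\Gamma_\ell$. The
Weierstrass products of $\Gamma$ and $G$ give
\[
\prod_{\ell\ge0}[\Gamma_\ell](\alpha)[\Gamma_\ell](-\alpha)
=\prod_{k\ge1}\Big(1-\frac{\alpha^2}{k^2}\Big)^{-k}e^{-\alpha^2/k}
=\frac{e^{-(1+\gamma)\alpha^2}}{G(1+\alpha)G(1-\alpha)}.
\]
The factors $e^{\pm(1+\gamma)\alpha^2}$ cancel in \eqref{e:product}, which becomes
\[
Z_\epsilon(\alpha)
=(1+o(1))\frac{(r_\eta\epsilon)^{\alpha^2}}{G(1+\alpha)G(1-\alpha)}
\prod_{\ell\ge0}[Y_\ell](\alpha)[Y_\ell](-\alpha).
\]
By Lemma~\ref{lem:large} and Cauchy's estimates on the disk of radius
$\sqrt\ell$,
\[
|\log[Y_\ell](\alpha)|\le C\epsilon^2|\alpha|^3\ell^{-3/2}
\qquad\text{if }\ell\ge4\max(1,|\alpha|^2).
\]
So the tail of the product tends to $1$. For fixed $\ell$, Lemma~\ref{lem:fixed}
gives $Y_\ell\to1$ locally uniformly on $\re\alpha>-\ell-1$, and in particular
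near $0$. Hence $[Y_\ell]=(1+o(1))Y_\ell$ locally uniformly on $\C$. On the strip
in question, all factors other than $Y_\ell(-\alpha)$ with $\ell<N$ thus tend to
$1$. Finally,
$G(1-\alpha)\prod_{\ell<N}\Gamma(\ell+1-\alpha)=G(1+N-\alpha)$, and $Z_\epsilon$
is even.
\end{proof}

\section{Exact factorization over the insertion points}\label{sec:many}

In this section we show that the mollified correlation functions already have the
structure \eqref{e:tau}, provided $F_\alpha$ is replaced by
\begin{equation}\label{e:Feps}
F_\alpha^\epsilon(w)=F_\alpha(w)-\frac12\sum_{\ell\ge0}
\Big(t_\ell(\alpha)w^{\alpha+\ell}-t_\ell(-\alpha)w^{\alpha-\ell-1}\Big).
\end{equation}
By \eqref{e:product}, all the coefficients are finite when
$Z_\epsilon(\alpha)\ne0$. Throughout the section, $x$ is admissible, $R\ge2$ and
$|\alpha_j|<R$. Constants may depend on $R$ and, locally uniformly, on $x$.

\begin{proposition}\label{prop:factor}
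There is $\epsilon_1>0$ such that, if $\epsilon\le\epsilon_1$ and
$Z_\epsilon(\alpha_j)\ne0$ for all $j$,
\begin{equation}\label{e:factor}
Z_\epsilon(\alpha;x)
=\det\big(1+\cK[F_{\alpha_1}^\epsilon,\dots,F_{\alpha_n}^\epsilon]\big)
\prod_{j=1}^nZ_\epsilon(\alpha_j).
\end{equation}
\end{proposition}

\subsection{Trace class estimates}

By Lemma~\ref{lem:large} and Stirling's formula, for $\epsilon\le\epsilon_0$,
\begin{equation}\label{e:tbound}
|t_\ell(\pm\alpha_j)|\le(C\epsilon)^\ell/(\ell!)^2,\qquad\ell\ge R^2 .
\end{equation}
We will also use the identity
\begin{equation}\label{e:emod}
|e_\lambda(u)|=\exp\big[-(|\lambda|+|\lambda|^{-1})\re(u|\lambda|/\lambda)\big].
\end{equation}

\begin{lemma}\label{lem:trace}
The operator $\cK[F_{\alpha_1},\dots,F_{\alpha_n}]$ is trace class. In trace norm
it is entire in $\alpha$ and continuous in $(\alpha,x)$. Each monomial in
\eqref{e:Feps}, placed at one vertex $j$, contributes to $\cK$ an operator of
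rank one with the same regularity. For small $\epsilon$, the terms with
$\ell\ge R^2$ are uniformly summable in trace norm, and their sum is
$O(\epsilon)$.
\end{lemma}

\begin{proof}
On each block of \eqref{e:K}, the argument of $-\lambda/\kappa$ is a constant in
$(-\pi,\pi)$. By \eqref{e:emod}, the kernel is then a Schwartz function of
$(\log|\lambda|,\log|\kappa|)$, with the stated dependence on the parameters. The
trace norm is bounded by finitely many Schwartz seminorms.

A monomial factorizes as
$(-\lambda/\kappa)^\nu=(-\lambda/d_j)^\nu(\kappa/d_j)^{-\nu}$, so its operator has
rank one. For $\nu=\alpha_j+\ell$ or $\nu=\alpha_j-\ell-1$, its norm is at most
\[
C\int_0^\infty e^{-c(s+1/s)}s^{2\re\nu}\,\frac{ds}s\le C^{\ell+1}(\ell!)^2 .
\]
The last claim follows from \eqref{e:tbound}.
\end{proof}

\subsection{A gauge supported on diverging rays}

Let $f_j=\alpha_j\eta_\epsilon(\cdot-x_j)$ and $f=\sum_jf_j$. Define
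\[
g_j(u)=\int_0^\infty f_j(u-sd_j)\,ds,\qquad
V_j=\pi g_j\begin{pmatrix}0&-d_j\\ \bar d_j&0\end{pmatrix},\qquad V=\sum_jV_j .
\]
The flux density of $V_j$ is $(d_j\partial+\bar d_j\bar\partial)g_j=f_j$. The
potential $V_j$ is smooth and bounded. It is supported in the closed
$\epsilon$-neighborhood $\Omega_j$ of the ray $x_j+d_j[0,\infty)$. For small
$\epsilon$ the $\Omega_j$ are disjoint, and \eqref{e:emod} gives
\begin{equation}\label{e:decay}
|e_\kappa(u)|\le e^{-c(|\kappa|+|\kappa|^{-1})(1+|u|)},
\qquad u\in\Omega_j,\ \kappa\in\Sigma_{jk}.
\end{equation}

Introduce the column vector $E_\lambda=(\lambda,1)^{\mathsf T}e_\lambda$, which
solves $DE_\lambda=0$, and the row vector
$\tilde E_\lambda=(\lambda^{-1},1)e_{-\lambda}$. The kernel of
$(1-\partial\bar\partial)^{-1}$ is $\frac2\pi K_0(2|u-u'|)$. By rotating the
contour in \eqref{e:Kint}, for any ray $\Sigma$ on which
$\re((u-u')/\lambda)>0$,
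\begin{equation}\label{e:planewave}
2K_0(2|u-u'|)=\int_\Sigma e_\lambda(u-u')\frac{d\lambda}\lambda,\qquad
S(u,u')=\frac1\pi\int_\Sigma E_\lambda(u)\tilde E_\lambda(u')
\frac{d\lambda}\lambda .
\end{equation}
If $\|V_jS\|<1$ and $\re(\lambda/d_j)<0<\re(\kappa/d_j)$, define
\[
\cT_j(\lambda,\kappa)
=\frac1\pi\int_{\Omega_j}\tilde E_\lambda\,(1+V_jS)^{-1}V_jE_\kappa\,du .
\]
This function is holomorphic, since $E_\kappa$ and $\tilde E_\lambda$ decay
exponentially on $\Omega_j$. Let $\cT$ be the operator on $\cH$ defined as in
\eqref{e:K}, with $\cT_j(\lambda,\kappa)$ as the kernel at the vertex $j$.

\begin{lemma}\label{lem:multi}
Fix a small $\epsilon>0$. For $\alpha$ in a neighborhood of $0\in\C^n$,
\[
\cZ(f)=\det(1+\cT)\prod_j\cZ(f_j).
\]
\end{lemma}

\begin{proof}
Define operators between $\cH$ and $\bigoplus_jL^2(\Omega_j;\C^2)$ by
\[
(\cE h)_j=\sum_{k\ne j}\int_{\Sigma_{jk}}E_\kappa\,h_{jk}(\kappa)
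\frac{d\kappa}\kappa,\qquad
(\tilde\cE\psi)_{jk}(\lambda)=\frac1\pi\int_{\Omega_k}\tilde E_\lambda\psi_k\,du .
\]
Both are Hilbert--Schmidt by \eqref{e:decay}. On $\bigoplus_jL^2(\Omega_j;\C^2)$,
write $VS=A+W$, where $A=\bigoplus_jV_jS$ is the diagonal part. By
\eqref{e:planewave}, $W=V\cE\tilde\cE$, so $W$ is trace class. For small $\alpha$
we have $\|A\|+\|W\|<1$ and $\cT=\tilde\cE(1+A)^{-1}V\cE$. Hence
\[
\det(1+\cT)=\det(1+(1+A)^{-1}W).
\]
We compare \eqref{e:pert} with \eqref{e:det} and \eqref{e:det3}. Since $W$ is
off-diagonal, $\tr W=\tr AW=0$. It therefore suffices to prove
\begin{align}
\tr W^2&=4\pi\sum_{j\ne k}\avg{\varphi(f_j)\varphi(f_k)},\label{e:two}\\
\tr\big((A+W)^m-A^m\big)&=\tr B_f^m-\sum_j\tr B_{f_j}^m,\qquad m\ge3.
\label{e:higher}
\end{align}

\emph{Proof of \eqref{e:two}.} We have
\[
\frac1\pi\tilde E_\lambda V_jE_\kappa
=g_j\Big(\bar d_j\kappa-\frac{d_j}\lambda\Big)e_\kappa e_{-\lambda}
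=-\frac\kappa{\kappa-\lambda}\,g_j\,
(d_j\partial+\bar d_j\bar\partial)(e_\kappa e_{-\lambda}).
\]
Integrating by parts, the kernel of $\tilde\cE V\cE$ at the vertex $j$ is
$\frac\kappa{\kappa-\lambda}\int f_je_\kappa e_{-\lambda}$. Let $\zeta$ be the unit
vector on $\Sigma_{jk}$, and put $\kappa=s\zeta$ and $\lambda=-t\zeta$. Then
\[
\tr W^2=\sum_{j\ne k}\iint f_j(u)f_k(u')\int_0^\infty\!\!\int_0^\infty
\frac{e_{s\zeta}(u-u')\,e_{t\zeta}(u-u')}{(s+t)^2}\,ds\,dt\,du\,du'.
\]
Substitute $s=\rho v$ and $t=\rho(1-v)$, and let $c=\sqrt{v(1-v)}$. The numerator
becomes $e_{c\rho\zeta}((u-u')/c)$, and $ds\,dt/(s+t)^2=dv\,d\rho/\rho$. By
\eqref{e:planewave} and \eqref{e:cov}, the inner double integral is
$4\pi C(u-u')$.

\smallskip
\emph{Proof of \eqref{e:higher}.} Restrict the integral defining $g_j$ to
$0\le s\le T$, and mark the resulting operators with a subscript $T$. The
potential $V_{j,T}$ has compact support. Its flux density is $f_j-f_{j,T}$, where
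$f_{j,T}=f_j(\cdot-Td_j)$. Proposition~\ref{prop:det}(ii) gives
\begin{equation}\label{e:truncated}
\tr\big((A_T+W_T)^m-A_T^m\big)
=\tr\Big(B_f-\sum_jB_{f_{j,T}}\Big)^m-\sum_j\tr(B_{f_j}-B_{f_{j,T}})^m .
\end{equation}
As $T\to\infty$, $V_T\to V$ boundedly and pointwise. Thus $A_T\to A$ strongly and
$W_T\to W$ in trace norm. Every word on the left contains a factor $W_T$, which
we move to the end by cyclicity. So the left-hand side of \eqref{e:truncated}
converges to that of \eqref{e:higher}.

Now expand the right-hand side. The terms $\tr(-B_{f_{j,T}})^m$ cancel, and the
terms without any $f_{j,T}$ give the right-hand side of \eqref{e:higher}. Each
remaining term has the form $\pm\tr(B^{(1)}U_{y_1}\cdots B^{(m)}U_{y_m})$. Here
the $B^{(i)}\in\Sch_m$ do not depend on $T$, and $U_y$ is translation by $y$.
Since $0,d_1,\dots,d_n$ are distinct, some $|y_i|$ tends to infinity. Then
$U_{y_i}\to0$ weakly, so the trace tends to $0$ if the $B^{(i)}$ have finite rank.
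The general case follows by approximation in $\Sch_m$ and H\"older's inequality.
\end{proof}

\subsection{Scattering by one flux tube -- proof of
Proposition~\ref{prop:factor}}

\begin{lemma}\label{lem:amplitude}
Let $\epsilon\le\epsilon_0$, $0<\alpha_j<\frac12$ and $\|V_jS\|<1$. Then
\[
\cT_j(\lambda,\kappa)
=e_{-\lambda}(x_j)\,F_{\alpha_j}^\epsilon(-\lambda/\kappa)\,e_\kappa(x_j).
\]
\end{lemma}

\begin{proof}
Translating $x_j$ to $0$ produces the two exponential factors. Next rotate
$u,\lambda,\kappa$ by $d_j^{-1}$ and conjugate by $\operatorname{diag}(d_j,1)$.
This preserves $D$ and reduces the claim to $d_j=1$. We drop the index $j$. By
analyticity we may assume $\lambda<0<\kappa$. We will construct a solution of
$(D+V)\Psi=0$ with $\Psi-E_\kappa\in L^2$ and read off $\cT(\lambda,\kappa)$ from
it. Write $u=-re^{i\phi}$ with $|\phi|<\pi$, so that the cut lies inside $\Omega$.

\smallskip
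\emph{Step 1: change of gauge.} Let $V^\circ$ be the potential with
$a^\circ=\alpha\,\partial\sigma(|u|/\epsilon)$ and
$b^\circ=-\overline{a^\circ}$. Like $V$, it has flux density
$\alpha\eta_\epsilon$. The purely imaginary form
$(a^\circ-a)du+(b^\circ-b)d\bar u$ is therefore closed. It equals $d\chi$ for a
smooth $\chi:\C\to i\R$, and
\[
(D+V)e^\chi=e^\chi(D+V^\circ).
\]
For $r>\epsilon$ we have $a^\circ du+b^\circ d\bar u=i\alpha\,d\phi$. We may thus
normalize $\chi=i\alpha\phi$ on $\C\setminus\Omega$.

\smallskip
\emph{Step 2: the solution.} The spinor
$(e^{i(\ell+1)\phi}Q,e^{i\ell\phi}P)^{\mathsf T}$ is annihilated by $D+V^\circ$ on
$\C\setminus\{0\}$ exactly when $(P,Q)$ solves \eqref{e:radial}. For $\ell\ge0$
set
\[
\psi_\ell=\frac1{J_\ell(\alpha)}
\begin{pmatrix}e^{i(\ell+1)\phi}Q_\ell^\alpha\\e^{i\ell\phi}P_\ell^\alpha
\end{pmatrix},\qquad
\psi_{-\ell-1}=\frac1{J_\ell(-\alpha)}
\begin{pmatrix}e^{-i\ell\phi}P_\ell^{-\alpha}\\
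e^{-i(\ell+1)\phi}Q_\ell^{-\alpha}\end{pmatrix}.
\]
These are bounded near $0$, so they are distributional solutions on all of $\C$.
By \eqref{e:pq} and Lemma~\ref{lem:large}, the series
\[
\Psi=e^\chi\sum_{\ell\in\Z}\kappa^{-\ell-\alpha}\psi_\ell
\]
converges locally uniformly. Hence $(D+V)\Psi=0$.

\smallskip
\emph{Step 3: summation.} We claim that, for $\xi\in\C\setminus(-\infty,0]$,
\begin{equation}\label{e:AB}
\sum_{\ell\in\Z}\xi^{\ell+\alpha}I_{|\ell+\alpha|}(2r)
=e^{r(\xi+1/\xi)}-\int_0^\infty e^{-r(s+1/s)}F_\alpha(s\xi)\frac{ds}s .
\end{equation}
By analyticity it suffices to take $|\xi|=1$. Insert Schl\"afli's formula
\[
I_\nu(2r)=\frac1{2\pi}\int_{-\pi}^\pi e^{2r\cos t-i\nu t}dt
-\frac{\sin\pi\nu}\pi\int_0^1e^{-r(s+1/s)}s^\nu\frac{ds}s .
\]
The first integral is even in $\nu$. Its contribution is $\xi^\alpha$ times the
Fourier series of $e^{2r\cos t-i\alpha t}$ at $t=\arg\xi$, which equals
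$e^{r(\xi+1/\xi)}$. The second integral gives geometric series with bounded
partial sums. The terms $\ell\ge0$ produce the part $s<1$ of the integral in
\eqref{e:AB}. After the substitution $s\mapsto1/s$, the terms $\ell<0$ produce the
part $s>1$. This proves \eqref{e:AB}.

Take $\xi=e^{i\phi}/\kappa$ and $r>\epsilon$. Combine \eqref{e:outside} and
\eqref{e:AB} with $2K_\nu(2r)=\int_0^\infty e^{-r(s+1/s)}s^\nu ds/s$. We find that
the second component of $e^{i\alpha\phi-\chi}\Psi$ is
\[
e_\kappa(u)-\int_0^\infty e^{-r(s+1/s)}F_\alpha^\epsilon(s\xi)\frac{ds}s .
\]
The exchange of sum and integral is justified by \eqref{e:tbound}, which bounds
the series in \eqref{e:Feps} absolutely by $C\exp(C|w|^{1/2}+C|w|^{-1/2})$. Now
substitute $\lambda=-se^{i\phi}$. Since $e^{i\alpha\phi-\chi}\Psi$ is annihilated
by $D$ in this region, its first component is $-\bar\partial$ of its second. The
ray of integration can be held fixed locally when differentiating. Therefore
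\begin{equation}\label{e:Psi}
e^{i\alpha\phi-\chi}\Psi(u)=E_\kappa(u)
-\int_{u(0,\infty)}F_\alpha^\epsilon(-\lambda/\kappa)E_\lambda(u)
\frac{d\lambda}\lambda,\qquad r>\epsilon,\ |\phi|<\pi .
\end{equation}

\emph{Step 4: identification.} The quantity $|1+s\xi|$ is at least $|1-s/\kappa|$
and at least $\cos(\phi/2)$. So it is at least
$|1-s/\kappa|^{2/3}\cos(\phi/2)^{1/3}$. The integral in \eqref{e:Psi} is thus
$O(e^{-r}\cos(\phi/2)^{-1/3})$, which is square integrable. The factor
$e^{i\alpha\phi-\chi}$ has modulus $1$ and equals $1$ off $\Omega$, and
$E_\kappa\in L^2(\Omega)$. Hence $\Psi-E_\kappa\in L^2(\C)$.

Since $D(\Psi-E_\kappa)=-V\Psi\in L^2$, it follows that
\[
\Psi-E_\kappa=-SV\Psi,\qquad V\Psi=(1+VS)^{-1}VE_\kappa .
\]
For $\re u<-\epsilon$, formula \eqref{e:planewave} with $\Sigma=(-\infty,0)$ then
gives
\[
\Psi(u)=E_\kappa(u)
-\int_\Sigma\cT(\lambda,\kappa)E_\lambda(u)\frac{d\lambda}\lambda .
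\]
For such $u$ the ray in \eqref{e:Psi} can also be rotated to $\Sigma$. On a
vertical line, both expressions are absolutely convergent Fourier integrals in the
variable $\lambda-1/\lambda$. Uniqueness of the Fourier transform gives
$\cT(\lambda,\kappa)=F_\alpha^\epsilon(-\lambda/\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Fix a small $\epsilon$. Lemmas~\ref{lem:multi} and~\ref{lem:amplitude} prove
\eqref{e:factor} for $\alpha\in(0,\delta)^n$, with some $\delta>0$. By
\eqref{e:product} and Lemma~\ref{lem:trace}, both sides are holomorphic on the
$n$-th power of the set $\{\alpha\in\C:|\alpha|<R,\ Z_\epsilon(\alpha)\ne0\}$. That
set is a disk with finitely many points removed, so it is connected. The identity
therefore holds throughout.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Item (i).} Let $x$ be admissible and $|\re\alpha_j|<1$. By
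Lemma~\ref{lem:fixed}, $t_\ell(\pm\alpha_j)\to0$ for every $\ell\ge0$. By
Lemma~\ref{lem:trace}, the operator in \eqref{e:factor} then converges in trace
norm, and its determinant tends to $\tau_\alpha(x)$. By \eqref{e:oneasym} with
$N=0$,
\[
(r_\eta\epsilon)^{-\alpha_j^2}Z_\epsilon(\alpha_j)\to\cL(\alpha_j)\ne0 .
\]
So Proposition~\ref{prop:factor} applies for small $\epsilon$, and \eqref{e:main}
follows. All these limits are locally uniform.

Since $Z_\epsilon$ is translation invariant, $\tau_\alpha$ takes the same value on
all admissible translates of a configuration. This holds first for $\alpha$ in the
strip and then, by analyticity, for all $\alpha$. Admissibility is an open
condition, so the convergence is locally uniform on the set of all distinct
points.

\smallskip
\emph{Item (ii).} Choose $s$ and $r$ with $\max_j\alpha_j^2<s<r<1$. In the
decomposition (SG4), $M_{\alpha_j}^\epsilon$ is the product of the regularized
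chaos of $X$ and $e^{i\sqrt{4\pi}\alpha_j\eta_\epsilon*\tilde\varphi}$. Since
$\tilde\varphi$ is real, the local $C^r$ norms of the second factor have all
moments, uniformly in $\epsilon\le1$. Multiplication is continuous from
$C^{-s}\times C^r$ to $C^{-s}$. Hence, for $\chi\in C_c^\infty(\C)$ and
$p<\infty$,
\begin{equation}\label{e:unif}
\sup_{\epsilon\le1}\avg{\|\chi M_{\alpha_j}^\epsilon\|_{C^{-s}}^p}<\infty .
\end{equation}
By uniform integrability, the left-hand side of \eqref{e:moments} is the limit of
$\int\prod_jf_j(x_j)\,\cG^\epsilon(x)\,dx$, where
$\cG^\epsilon=\epsilon^{-\sum_j\alpha_j^2}Z_\epsilon(\alpha;\cdot)$. By (SG1),
$\cG^\epsilon\ge0$.

It remains to bound the mass of $\cG^\epsilon$ near the diagonals. As in
\cite{BMW}, use the norm
$\|T\|_{C^{-s}}=\sup_{\delta\le1}\delta^s\|\rho_\delta*T\|_\infty$, where $\rho$ is
a nonnegative radial mollifier. There is $c>0$ such that
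$\rho_\delta*\rho_\delta\ge c\delta^{-2}$ on the disk of radius $c\delta$. For
$\chi\ge0$, positivity of $\cG^\epsilon$ gives
\[
\int_{|x_1-x_2|<c\delta}\cG^\epsilon(x)\prod_j\chi(x_j)\,dx
\le\frac{\delta^2}c\int\Big\langle
\prod_{j=1}^2\big(\rho_\delta*\chi M_{\alpha_j}^\epsilon\big)(y)
\prod_{j=3}^nM_{\alpha_j}^\epsilon(\chi)\Big\rangle dy .
\]
Here $y$ ranges over a bounded set. By \eqref{e:unif} and H\"older's inequality,
the right-hand side is $O(\delta^{2-2s})$ uniformly in $\epsilon$. The same holds
for every other pair of indices. By item (i) and Fatou's lemma, $\cG_\alpha$ is
nonnegative and satisfies the same bound, so it is locally integrable. Away from
the diagonals we apply item (i). Letting $\delta\to0$ proves \eqref{e:moments}.
\qed

\subsection{Proof of Theorem~\ref{thm:screen}}

We may assume that $x$ is admissible. Write $\alpha_j=\varsigma_ja_j$ with
$\varsigma_j=\pm1$ and $\re a_j\ge0$, and let $N_j=\lfloor\re a_j\rfloor$. Call
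$(j,\ell)$ a \emph{screening mode} if $0\le\ell<N_j$. In $F_{\alpha_j}^\epsilon$,
the coefficient $t_\ell(-a_j)$ multiplies the monomial
\[
m_{j\ell}(w)=\begin{cases}\frac12w^{\alpha_j-\ell-1},&\varsigma_j=1,\\
-\frac12w^{\alpha_j+\ell},&\varsigma_j=-1.\end{cases}
\]
The coefficients $t_\ell(-a_j)$ of the screening modes are the only ones in
\eqref{e:Feps} with $\re\nu\le-1$. By Lemmas~\ref{lem:fixed} and~\ref{lem:trace},
all the others together contribute $o(1)$ to $\cK$ in trace norm.

Each $m_{j\ell}$ contributes an operator of rank one. So the determinant in
\eqref{e:factor} is affine in each screening coefficient $t_\ell=L_\ell/J_\ell$.
After multiplication by the corresponding $J_\ell$, it becomes a multilinear form
$\Lambda_\epsilon$ in the vectors $\mathbf u_{j\ell}=(J_\ell,L_\ell)(-a_j)$, one
for each screening mode. Thus
\begin{equation}\label{e:multilinear}
Z_\epsilon(\alpha;x)=\Lambda_\epsilon\big((\mathbf u_{j\ell})\big)
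\prod_{j=1}^n\frac{Z_\epsilon(\alpha_j)}{\prod_{\ell<N_j}J_\ell(-a_j)}.
\end{equation}
By continuity in $\alpha$, with the set of screening modes held fixed, this
remains true when some of these $J_\ell$ vanish. As $\epsilon\to0$,
$\Lambda_\epsilon$ converges to the form $\Lambda_0$ obtained by setting all
non-screening coefficients to zero.

From the definition of $F_\alpha$,
\[
\frac2\pi\sin\big(\pi(\ell-a_j)\big)\,m_{j\ell}
=F_{\alpha_j-\varsigma_j(\ell+1)}-F_{\alpha_j-\varsigma_j\ell}.
\]
Let $0\le k_j\le N_j$. Insert $\mathbf v_{\ell-a_j}$ into $\Lambda_0$ for
$\ell<k_j$, and $\mathbf e$ for $k_j\le\ell<N_j$. The sum over $\ell$ telescopes,
and the resulting value is $\tau_{\alpha'}(x)$ with
$\alpha'_j=\alpha_j-\varsigma_jk_j$.

We now substitute Lemma~\ref{lem:fixed}, with $\nu=\ell-a_j$, and
\eqref{e:oneasym} into \eqref{e:multilinear}. By multilinearity the scalar factors
can be collected one vertex at a time, so we drop the index $j$. For $k<\re a$, and
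for $k=\re a\ne a$, the relation $G(1+s)=\Gamma(s)G(s)$ gives
\begin{equation}\label{e:collect}
\frac{(r_\eta\epsilon)^{a^2}}{G(1+a)G(1+k-a)}
\prod_{\ell<k}\epsilon^{2(\ell+1-a)}\Gamma(a-\ell)h_\ell(a)
=c_k^\epsilon(a)\,\cL(a-k).
\end{equation}
There are three cases.

\smallskip
\emph{Case 1: $\re a$ is not a positive integer.} Every screening mode has
$\re\nu<-1$. The leading term has $k=N$, and its scalar factor is
\eqref{e:collect}.

\smallskip
\emph{Case 2: $\re a=N\ge1$ and $a\ne N$.} The mode $\ell=N-1$ has two leading
terms. The one along $\mathbf v_\nu$ gives $k=N$ as before. The one along
$\mathbf e$ has the coefficient $\Gamma(N-a)$, which turns $G(1+N-a)$ in
\eqref{e:oneasym} into $G(N-a)$. It gives \eqref{e:collect} with $k=N-1$.

\smallskip
\emph{Case 3: $a=N\ge1$.} The mode $\ell=N-1$ contributes
$2\log(1/\epsilon)\mathbf e$. Since $G(1+N)=\prod_{\ell<N-1}\Gamma(N-\ell)$, the
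scalar factor is $2\log(1/\epsilon)c_{N-1}^\epsilon(N)=c_N^\epsilon(N)$. The vertex
function is $F_{\pm1}=0=F_0$, and $\cL(0)=1$. So this is the term $k=N$.

\smallskip
In each case the error at the vertex is
$o(\epsilon^{\min_k\re\Delta_k(a)})$, multiplied by $|\log\epsilon|$ in Case~3.
Since $c_k^\epsilon(a_j)=c_{\varsigma_jk}^\epsilon(\alpha_j)$ and $\cL$ is even,
multiplying out the vertices gives \eqref{e:screen}. \qed

\end{document}
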